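\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{conjecture}
\declaretheorem[sibling=theorem]{definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\ind}{\text{-ind}}
\newcommand{\core}{\text{-core}}
\newcommand{\E}{\mathbb{E}}
\setlist[enumerate]{itemsep=\smallskipamount,parsep=0pt,label={\rm \roman*)}}
\setlist[itemize]{itemsep=\smallskipamount,parsep=0pt}

\title{A Short Proof of the Degeneracy Bound for Induced Tur\'an Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
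Sheffield showed that, for every $r$-degenerate bipartite graph $H$, an $n$-vertex graph with neither a $K_{s,s}$ subgraph nor an induced copy of $H$ has $O(n^{2-1/(20r^4)})$ edges. We give a short, self-contained proof, which uses only Jensen's inequality and the union bound and yields the stronger estimate $O(n^{2-1/(4r(r+1))})$. A single inequality about bicliques serves twice: first to find a place to embed $H$, and then to exclude unwanted edges. The same inequality also gives a short proof of Sheffield's reduction to the $2$-core.
\end{abstract}

\section{Introduction}

Write $\ex(n,H)$ for the largest number of edges in an $H$-free graph on $n$ vertices. Forbidding only \emph{induced} copies of a bipartite pattern $H$ usually places no limit on the number of edges, because the host may be a clique. The question becomes interesting again once a biclique is forbidden too. Let $\ex(n,\{K_{s,s},H\ind\})$ be the largest number of edges in an $n$-vertex graph that has no $K_{s,s}$ subgraph and no induced copy of $H$. Hunter, Milojevi\'c, Sudakov and Tomon predict that this is never much more than the ordinary extremal number. Throughout, implied constants may depend on $s$ and $H$.

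\begin{conjecture}[\cite{hmst}]\label{conj:hmst}
Every connected bipartite graph $H$ satisfies $\ex(n,\{K_{s,s},H\ind\})=O(\ex(n,H))$ for each fixed $s$.
\end{conjecture}

In support of this, they match the known upper bounds on $\ex(n,H)$ for trees, even cycles, the cube, and graphs whose degrees are bounded on one side. Sheffield~\cite{sheffield} related the two extremal numbers for \emph{all} bipartite $H$, by bounding the induced one in terms of degeneracy. Our purpose is to give a simpler proof of that theorem.

\subsection{Main results}

\begin{definition}
A graph is \emph{$r$-degenerate} if its vertices can be ordered so that each has at most $r$ earlier neighbors. Its \emph{degeneracy} is the least such $r\ge1$.
\end{definition}

Sheffield's theorem states that $\ex(n,\{K_{s,s},H\ind\})=O(n^{2-1/(20r^4)})$ for bipartite $H$ of degeneracy $r$. Since $4r(r+1)\le 20r^4$ for all $r\geq1$, it is contained in the following result, which we prove in Section~\ref{sec:degeneracy}.

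\begin{restatable}{theorem}{degeneracy}\label{thm:main}
Let $r,s\ge1$, and let $H$ be an $r$-degenerate bipartite graph. Then
\[\ex(n,\{K_{s,s},H\ind\})=O\bigl(n^{2-1/(4r(r+1))}\bigr).\]
\end{restatable}

We keep the outline of~\cite[Section 4.1]{sheffield}: find two vertex sets in which small subsets have many common neighbors, embed $H$ at random in degeneracy order, and take a union bound over its non-edges. We replace both of the steps where the work is done.

\begin{itemize}
\item \emph{Finding the two sets.} Sheffield quotes a two-sided dependent random choice lemma, whose proof takes two rounds of sampling with a deletion step in between. We pick one uniformly random biclique and take the common neighborhoods of its two sides. Nothing is deleted, and by symmetry only one side needs checking.

\item \emph{Excluding unwanted edges.} Sheffield uses the K\H{o}v\'ari--S\'os--Tur\'an theorem to limit the vertices that see much of a candidate set (``electrocution''). He then encodes embeddings as words and counts, out of order, the ``slippery'' ones, which use such a vertex. We need no exceptional vertices or embeddings. Instead, we observe that the images of the two ends of a non-edge are \emph{independent} once at most $r$ other images are known. If they were often adjacent, then $s$ samples of each would form a $K_{s,s}$.
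\end{itemize}

The better exponent takes no extra work: it comes from measuring common neighborhoods relative to the two sets rather than to the whole host. It also improves the general comparison between the two extremal numbers, where~\cite{sheffield} has $(2-\alpha)^4/320$ in place of $(2-\alpha)^2/24$.

\begin{restatable}{corollary}{comparison}\label{cor:comparison}
If $H$ is bipartite and $\ex(n,H)=O(n^\alpha)$ with $1\le\alpha<2$, then for every $s$,
\[\ex(n,\{K_{s,s},H\ind\})=O\bigl(n^{2-(2-\alpha)^2/24}\bigr).\]
\end{restatable}

Section~\ref{sec:core}, which is not needed for Theorem~\ref{thm:main}, reproves a second result of Sheffield without the regularization, concentration estimates and tree theorem used in~\cite[Section 3]{sheffield}. Here $2\core(H)$ is what remains of $H$ after repeatedly deleting vertices of degree at most one.

\begin{restatable}[Sheffield]{theorem}{twocore}\label{thm:core}
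For every graph $H$ and every $s\ge1$,
\[\ex(n,\{K_{s,s},H\ind\})=O\bigl(\ex(n,\{K_{s,s},2\core(H)\ind\})+n\bigr),\]
where the first term on the right is read as $0$ if the $2$-core is empty.
\end{restatable}

\subsection{Additional related work}

Bounds of the form $O(n^{2-\varepsilon})$, with $\varepsilon>0$ depending only on the bipartite pattern, are due to Bourneuf, Buci\'c, Cook and Davies~\cite{bbcd} and to Gir\~ao and Hunter~\cite{gh}. Dong, Gao, Li and Liu~\cite{dgll} give further evidence for Conjecture~\ref{conj:hmst}. We know of no earlier proof of a bound in terms of degeneracy alone other than Sheffield's.

Several of our ingredients have precedents. Lemma~\ref{lem:biclique} is the classical convexity argument behind the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{kst}, stated for arbitrary distributions. Two-sided dependent random choice originates with Kostochka and Sudakov~\cite{ks}. Alon, Krivelevich and Sudakov~\cite{aks} used it to prove $\ex(n,H)=O(n^{2-1/(4r)})$ for $r$-degenerate bipartite $H$; see also the survey~\cite{fs}. Lemma~\ref{lem:sets} is a symmetric variant of that technique, and a different version with proportional guarantees appears in~\cite[Section 4.2]{sheffield}. Random greedy embeddings of degenerate graphs were used by Lee~\cite{lee}. Fox, Nenadov and Pham~\cite{fnp} obtain non-edges from conditionally independent extensions when embedding induced trees. Finally, the idea of summing over all positions of $r$ vertices, which we use in~\eqref{eq:guess}, comes from Sheffield's count.

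\section{Bounding induced extremal numbers by degeneracy}\label{sec:degeneracy}

Let $G$ be a graph with vertex set $V$. We write $x\sim y$ for adjacency. For tuples $X$ and $Y$, which may have repeated entries, $X\sim Y$ means that every entry of $X$ is adjacent to every entry of $Y$. For a set or tuple $S$, let $N(S)$ be its \emph{common} neighborhood, with $N(\emptyset)=V$.

\subsection{Sampling a biclique}

\begin{lemma}\label{lem:biclique}
Let $x$ and $y$ be independent random vertices of $G$, with any distributions.
\begin{enumerate}
\item If $X$ consists of $t$ copies of $x$ and $Y$ consists of $t$ copies of $y$, all independent, then $\Pr[X\sim Y]\ge\Pr[x\sim y]^{t^2}$.
\item If $G$ is $K_{s,s}$-free, then
\[\Pr[x\sim y]^{s^2}\le\binom s2\Bigl(\max_v\Pr[x=v]+\max_v\Pr[y=v]\Bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x,y,X,Y$ to be independent. Two applications of Jensen's inequality give i):
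\[\Pr[X\sim Y]=\E\bigl[\Pr[X\sim y\mid X]^t\bigr]\ge\Pr[X\sim y]^t=\Bigl(\E\bigl[\Pr[x\sim y\mid y]^t\bigr]\Bigr)^t\ge\Pr[x\sim y]^{t^2}.\]
For ii), take $t=s$. In a $K_{s,s}$-free graph, $X\sim Y$ forces $X$ or $Y$ to have a repeated entry. Two given entries of $X$ agree with probability at most $\max_v\Pr[x=v]$, and likewise for $Y$, so ii) follows from i) and a union bound.
\end{proof}

Part i) provides the two sets in which we will embed $H$. They need not be disjoint.

\begin{lemma}\label{lem:sets}
Let $r\ge1$ and $t\ge2$ be integers, and let $G$ have $n$ vertices and $pn^2/2>0$ edges. Put $m=p^tn/4$ and $\delta=n^{-r/t}/4$. Then there are $U_1,U_2\subseteq V$ such that, for $b=1,2$,
\begin{enumerate}
\item $|U_b|\ge m$, and
\item $|N(S)\cap U_b|\ge\delta|U_b|$ for every $S\subseteq U_{3-b}$ with $|S|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:biclique}\,i) with $x,y$ uniform on $V$, there are at least $p^{t^2}n^{2t}=n^t(4m)^t$ pairs $(X,Y)\in V^t\times V^t$ with $X\sim Y$. Pick one of them uniformly at random, and set $U_1=N(X)$ and $U_2=N(Y)$. We show that each condition fails for $b=1$ with probability at most $4^{-t}$.

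At most $n^tm^t$ of the pairs have $|N(X)|<m$, which deals with i). For ii), condition on $X$, so that the entries of $Y$ are independent and uniform in $U_1$. A set $S$ lies in $U_2$ exactly when all these entries lie in $N(S)$. If $|N(S)\cap U_1|<\delta|U_1|$, then $S$ is nonempty and this event has probability less than $\delta^t$. There are at most $n^r$ nonempty sets of size at most $r$, so ii) fails with probability at most $n^r\delta^t=4^{-t}$.

By symmetry the same bounds hold for $b=2$, and $4\cdot4^{-t}<1$.
\end{proof}

\subsection{Embedding the pattern graph}

\degeneracy*

\begin{proof}
Let $h=|V(H)|$ and $t=2r(r+1)$. Let $G$ be a $K_{s,s}$-free graph with $n$ vertices and $pn^2/2$ edges, where $p\ge Cn^{-1/(2t)}$ for a large constant $C=C(r,s,h)$. We must find an induced copy of $H$ in $G$. Take $U_1,U_2,m,\delta$ from Lemma~\ref{lem:sets}, and note that
\[\gamma:=\frac1{\delta^{r+1}m}=\frac{4^{r+2}}{p^t\sqrt n}\le\frac{4^{r+2}}{C^t}\]
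can be made as small as we like by the choice of $C$.

Label the vertices of $H$ by $1,\dots,h$ so that the set $P_j$ of earlier neighbors of each $j$ has size at most $r$. Put $W_j=U_1$ for $j$ on one side of $H$, and $W_j=U_2$ for $j$ on the other. For $j=1,\dots,h$ in turn, choose
\[x_j\ \text{ uniformly at random from }\ N(x_{P_j})\cap W_j,\]
where $x_I$ denotes the tuple $(x_\ell)_{\ell\in I}$. Whatever the earlier choices were, Lemma~\ref{lem:sets} leaves at least $\delta|W_j|$ options for $x_j$. Multiplying conditional probabilities, we get
\begin{equation}\label{eq:spread}
\Pr[x_I=a]\le\prod_{\ell\in I}\frac1{\delta|W_\ell|}\qquad\text{for all } I\subseteq V(H)\text{ and } a\in V^I.
\end{equation}
The map $j\mapsto x_j$ sends edges to edges. Also, $\Pr[x_i=x_j]\le1/(\delta m)\le\gamma$ for all $i<j$. It remains to consider the non-edges.

\begin{claim}
If $i<j$ are not adjacent in $H$, then $\Pr[x_i\sim x_j]^{s^2}\le s^2\gamma$.
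\end{claim}

\begin{proof}
Put $P=P_j$, so that $i,j\notin P$. The distribution of $x_j$ given $x_1,\dots,x_{j-1}$ depends only on $x_P$. Hence $x_i$ and $x_j$ are independent given $x_P$.

For $k\in\{i,j\}$, consider the random variable $g_k=\max_v\Pr[x_k=v\mid x_P]$. The tuple $x_P$ takes at most $\prod_{\ell\in P}|W_\ell|$ values $a$, so~\eqref{eq:spread} with $I=P\cup\{k\}$ gives
\begin{equation}\label{eq:guess}
\E[g_k]=\sum_a\max_v\Pr[x_P=a,\ x_k=v]\le\frac1{\delta^{|P|+1}|W_k|}\le\gamma.
\end{equation}
Now use Jensen's inequality, and then apply Lemma~\ref{lem:biclique}\,ii) conditionally on $x_P$:
\[\Pr[x_i\sim x_j]^{s^2}\le\E\bigl[\Pr[x_i\sim x_j\mid x_P]^{s^2}\bigr]\le\binom s2\,\E[g_i+g_j]\le s^2\gamma.\qedhere\]
\end{proof}

By a union bound over pairs, $x_1,\dots,x_h$ fail to form an induced copy of $H$ with probability at most $\binom h2\bigl(\gamma+(s^2\gamma)^{1/s^2}\bigr)$. This is less than $1$ when $C$ is large.
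\end{proof}

The comparison with ordinary extremal numbers now follows as in~\cite{sheffield}.

\comparison*

\begin{proof}
Let $r$ be the degeneracy of $H$, and let $\varepsilon=2-\alpha\le1$. If $r\ge2$, the standard random construction gives $\ex(n,H)=\Omega(n^{2-2/r})$ (see~\cite{aks}), so $r\le2/\varepsilon$. This inequality also holds if $r=1$. Thus $4r(r+1)\le24/\varepsilon^2$, and Theorem~\ref{thm:main} applies.
\end{proof}

Sheffield asks whether the exponent can be lowered to $2-1/(cr)$ for an absolute constant $c$. We do not settle this. Our argument needs $p^t$ to exceed $n^{r(r+1)/t-1}$, and $t=2r(r+1)$ is already the best choice for that requirement.

\section{Removing vertices of degree at most one}\label{sec:core}

Here we combine Lemma~\ref{lem:biclique}\,ii) with random sampling, which separates vertices whose neighborhoods overlap heavily. Such sampling is a familiar device (see, for instance, \cite[Section 4.1]{hmms}), and bounds like the one on $B(A)$ below appear in~\cite{hmst,sheffield}.

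\twocore*

\begin{proof}
Let $M(F)$ be the largest number of edges in a $K_{s,s}$-free graph on \emph{at most} $n$ vertices with no induced $F$, where $M(K_1)=0$. If $F$ is a nonempty $2$-core, then padding the host with isolated vertices shows that $M(F)=\ex(n,\{K_{s,s},F\ind\})$. Every $H$ is built from its $2$-core, or from $K_1$ if the core is empty, by adding vertices of degree at most one. So it suffices to prove $M(F^+)=O(M(F)+n)$ when $F^+$ arises by adding one such vertex to a graph $F$ on $h\geq1$ vertices.

Put $K=s^2(2h)^{s^2}$, and let $G$ be a $K_{s,s}$-free graph on at most $n$ vertices with no induced $F^+$. Repeatedly deleting vertices of degree less than $K$ costs at most $Kn$ edges, so we may assume that $G$ is nonempty with minimum degree at least $K$.

For $A\subseteq V$ with $|A|\ge K$, let $B(A)$ be the set of vertices with at least $|A|/(2h)$ neighbors in $A$. Then $|B(A)|<K$. Otherwise, Lemma~\ref{lem:biclique}\,ii) applied to uniform vertices of $A$ and $B(A)$ would give $(2h)^{-s^2}<s^2/K$, which is false. Moreover,
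\begin{equation}\label{eq:extend}
\text{if $|T|\le h$ and $T\cap B(A)=\emptyset$, then some vertex of $A\setminus T$ has no neighbor in $T$.}
\end{equation}
Indeed, fewer than $|A|/2$ vertices of $A$ have a neighbor in $T$, and $|T|\le|A|/2$.

If the new vertex is isolated, then~\eqref{eq:extend} with $A=V$ shows that $G-B(V)$ has no induced $F$. Hence $|E(G)|\le M(F)+Kn$.

Otherwise, the new vertex has a single neighbor $v\in V(F)$. For $x\in V$, write $B_x=B(N(x))\setminus\{x\}$. Sample each vertex independently with probability $q=1/(4K)$, and let $W$ consist of the sampled vertices $x$ for which no vertex of $B_x$ was sampled. Then $G[W]$ has no induced $F$. For if $x$ were the image of $v$ in such a copy and $T$ the rest of the copy, then~\eqref{eq:extend} with $A=N(x)$ would extend it to an induced $F^+$ in $G$. All but at most $Kn$ edges $xy$ satisfy $x\notin B_y$ and $y\notin B_x$, and each of these lies in $G[W]$ with probability at least $q^2(1-2Kq)=1/(32K^2)$. Taking expectations gives $|E(G)|\le32K^2M(F)+Kn$.
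\end{proof}

\end{document}
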